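\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact recovery of short-distance wavefunction statistics in
one-dimensional Anderson localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the distribution of the local density of states $\nu$, at any
distance from the opening of a disordered chain, is fixed exactly by the
long-distance slopes of the cumulants of $\ln\nu$. For symmetric onsite
disorder and known hopping statistics, the slopes at a single energy suffice,
whatever the strength of the disorder. If the onsite and offsite distributions
are both unknown, with no symmetry assumed, five generic energies suffice.
The single-energy recovery is constructive, and for bounded disorder $N$
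long-distance growth rates give an error that decays as a power of $N$.
No finite number of continuous parameters gives the exact distribution, even
arbitrarily close to weak box disorder.
\end{abstract}

\section{Introduction}

A random potential confines the waves in a one-dimensional wire to a
localization length $l_{\rm loc}$, and makes their intensity vary over many
orders of magnitude from sample to sample \cite{anderson}. These fluctuations
show up in the conductance $g$ of a finite wire, and in the local density of
states $\nu$ at a distance $L$ from the opening of a semi-infinite one.

For $L\gg l_{\rm loc}$ the central-limit theorem leaves two relevant
parameters \cite{shapiro}, which the random-phase approximation reduces to one
\cite{atAF}. Within that approximation $P(\nu)$ is also known at short
distances \cite{altprig,mesodos}. Beyond it, Schomerus and Titov \cite{ST}
observed numerically that the cumulants $C_n$ of $-\ln\nu$ stay close to their
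asymptotes $c_nL+d_n$ even for $L\lesssim l_{\rm loc}$. They approximated
$P(\nu)$ by a Pearson distribution built from the first four slopes $c_n$ and
offsets $d_n$, and concluded that more than two parameters are needed in
general. This leaves open whether the long-distance statistics really determine
the short-distance statistics, whether the approximation can be made to
converge, and how many parameters are required.

The slopes have been studied extensively in the forward direction, in which the
disorder is given. Their generating function, the generalized Lyapunov
exponent, has been analyzed near the band edge and the band center
\cite{edge,center}, and for continuous models and Cauchy disorder
\cite{texier,cauchy}. Its values at even orders are obtained from finite
matrices \cite{bouchaud,pendry}, and Zilly et al.\ \cite{zilly} noted that the
value at order $q$ involves only the first $q$ moments of the potential. In the
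inverse direction, disorder parameters have been fitted numerically to
conductance data \cite{mukim}, and moments of random coefficients of elliptic
equations have been recovered recursively from averaged Green operators
\cite{carstea}. We know of no earlier proof that the slopes identify a general
disorder distribution on the lattice.

In this paper we answer the three questions for the Anderson model, without
assuming weak disorder or random phases. The slopes alone determine $P(\nu)$
exactly at every distance. One energy suffices for symmetric onsite disorder
with known hopping statistics (Theorem~\ref{th:one}), and five generic energies
suffice in general (Theorem~\ref{th:five}). Truncating the reconstruction gives
a convergent sequence of approximations with an error bound
(Theorem~\ref{th:rate}). Any finite number of slopes are mutually independent
(Theorem~\ref{th:indep}), and no finite set of continuous parameters determines
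$P(\nu)$ at a given short distance (Theorem~\ref{th:finite}).

The reconstruction does not extrapolate the linear law, which we show is not
exact. Instead we continue the generating function of the slopes to the
positive integers, and use a positivity argument to invert the finite matrices
one moment at a time.

Section~\ref{sec:two} collects the required facts from large-deviation
statistics. Section~\ref{sec:three} treats the Anderson model: we examine the
linear law in Section~\ref{sec:linear}, carry out the reconstruction in
Section~\ref{sec:theory}, and count the parameters in Section~\ref{sec:indep}.
Section~\ref{sec:four} contains our conclusions.

\section{Large-deviation statistics}\label{sec:two}

The results of this section are standard consequences of the theory of random
matrix products. Let the wire occupy the sites $l\ge1$, with an ideal lead of
wavenumber $k\in(0,\pi)$ on the sites $l\le0$. A real solution $\psi$ is encoded
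in vectors $x_l=(u_l,v_l)$ with $u_l=\psi_l$, which obey
\begin{equation}
x_{l-1}=M_lx_l,\qquad x_0=M^{(L)}x_L,\qquad M^{(L)}=M_1\cdots M_L .
\end{equation}
The $M_l$ are independent, identically distributed real matrices of determinant
one. The vector $x_0$ contains the values, at the sites $0$ and $1$, of the free
wave that coincides with $\psi$ in the lead. This wave has amplitude $|x_0|$,
where
\begin{equation}
|x|^2=u^2+(v-u\cos k)^2/\sin^2k .
\end{equation}

Take for $\psi$ the solution that decays into the wire. Up to a phase, the
scattering state with unit incoming amplitude is $2\psi/|x_0|$. In units of the
density of states of the clean wire, the local density of states and its
envelope $\tilde\nu$ are therefore
\begin{equation}\label{eq:nu}
\nu(L)=\frac{2u_L^2}{|x_0|^2}=\varphi(x_L)\,\tilde\nu(L),\qquad
\tilde\nu(L)=\frac{|x_L|^2}{|x_0|^2},\qquad
\varphi(x)=\frac{2u^2}{|x|^2}\le2 .
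\end{equation}
These are the microscopic and mesoscopic densities of Refs.~\cite{mesodos,ST}.

We assume that all moments of $\|M\|$ are finite, that the matrices in the
support of $M$ have no common finite invariant set of directions, and that they
are not contained in a compact group. In two dimensions the last two conditions
amount to strong irreducibility and proximality. Let $\dist(x,y)$ be the sine of
the angle between two directions. On functions of the direction define
\begin{equation}
(\mathcal T_\xi f)(x)=\big\langle(|Mx|/|x|)^{2\xi}f(Mx)\big\rangle .
\end{equation}
We use four published results.

\begin{enumerate}
\item[(i)] The decaying solution exists almost surely. The direction of $x_l$ is
a function of $M_{l+1},M_{l+2},\dots$, and its distribution $\mu$ is the unique
one that is stationary under $x\mapsto Mx$ (Furstenberg and Oseledets; see
Ref.~\cite{BL}).

\item[(ii)] For some $\eta>0$, $\int\varphi^{-\eta}d\mu<\infty$ (Guivarc'h;
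Ref.~\cite{BL}, Part~A, Ch.~VI).

\item[(iii)] For small $\alpha>0$ there is an $n_0$ such that, for all $x,y$,
\begin{equation}\label{eq:contract}
\av{\dist(M^{(n_0)}x,M^{(n_0)}y)^\alpha}\le\tfrac12\dist(x,y)^\alpha .
\end{equation}
On $\alpha$-H\"older functions, and uniformly for $\xi$ in a complex disc
around $0$, one has $\mathcal T_\xi^L=e^{c(\xi)L}[\Pi_\xi+O(\vartheta^L)]$ with
$\vartheta<1$. The function $c(\xi)$ and the rank-one projection $\Pi_\xi$ are
analytic, with $c(0)=0$ and $\Pi_0f=\int f\,d\mu$ (Le Page \cite{lepage};
Ref.~\cite{BL}, Part~A, Ch.~V).

\item[(iv)] The function
\begin{equation}\label{eq:gle}
c(\xi)=\lim_{L\to\infty}L^{-1}\ln\av{\|M^{(L)}\|^{2\xi}}
\end{equation}
is real analytic for all $\xi>0$ (Guivarc'h and Le Page \cite{GLP},
Theorem~A).
\end{enumerate}

The two definitions of $c(\xi)$ agree for small $\xi>0$, because
$\mathcal T_\xi^L1(x)=\av{|M^{(L)}x|^{2\xi}}$ for every unit vector $x$. Hence
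$c$ is analytic in a neighborhood of the whole half-line $[0,\infty)$.

Since the direction of $x_L$ is independent of $M^{(L)}$, (i)--(iii) give, for
small complex $\xi$,
\begin{equation}\label{eq:mgf}
\av{\nu(L)^{-\xi}}=\int\varphi^{-\xi}\,\mathcal T_\xi^L1\,d\mu
=e^{c(\xi)L}\big[e^{d(\xi)}+O(\vartheta^L)\big],\qquad
e^{d(\xi)}=\int\varphi^{-\xi}\,\Pi_\xi1\,d\mu .
\end{equation}
Taking the logarithm and applying Cauchy's formula, we find the cumulants of
$-\ln\nu$,
\begin{equation}\label{eq:cum}
C_n(L)=c_nL+d_n+O(\vartheta^L),\qquad c_n=c^{(n)}(0),\quad d_n=d^{(n)}(0).
\end{equation}
Omitting $\varphi$ shows that $\tilde\nu$ has the same slopes.

By analyticity, the slopes determine $c(\xi)$ for all $\xi\ge0$. Explicitly,
\begin{equation}\label{eq:ML}
c(\xi)=\lim_{\sigma\downarrow0}\sum_{n\ge1}
\frac{c_n\,\xi^n}{n!\,\Gamma(1+\sigma n)} ,
\end{equation}
since Mittag-Leffler's method sums a Taylor series at every point that can be
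reached by analytic continuation along a ray \cite{hardy}. The values at the
positive integers $j$ have a direct meaning. Because $1/g$ is comparable to
$\|M^{(L)}\|^2$ for a wire of length $L$, the number $c(j)$ is the growth rate
of the resistance moment $\av{g^{-j}}$.

\section{One-dimensional Anderson model}\label{sec:three}

We now consider
\begin{equation}
t_{l-1}\psi_{l-1}+t_l\psi_{l+1}=(V_l-E)\psi_l ,\qquad E=-2\cos k .
\end{equation}
The potentials $V_l$ ($l\ge1$) are copies of a random variable $V$, the hopping
elements $t_l$ ($l\ge0$) are copies of a random variable $t$, and all are
independent. The lead has zero potential and unit hopping. With
$x_l=(\psi_l,t_l\psi_{l+1})$,
\begin{equation}\label{eq:M}
M_l=\begin{pmatrix}(V_l-E)/t_{l-1}&-1/t_{l-1}\\ t_{l-1}&0\end{pmatrix}.
\end{equation}

We call a model \emph{admissible} if $V$ is not constant,
$\av{e^{\kappa|V|}}<\infty$ for some $\kappa>0$, and $t$ takes values in a
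compact subset of $(0,\infty)$. This includes box, Gaussian and binary
potentials of any strength, with constant or random hopping. We write
\begin{equation}
m_n=\av{V^n},\qquad a_n=\av{(V-E)^n},\qquad \tau_n=\av{t^n}.
\end{equation}
In an admissible model the $m_n$ determine the distribution of $V$, and the
$\tau_n$ with even $n>0$ determine that of $t$.

\begin{lemma}\label{lem:dir}
For every real $E$ and every $x\ne0$, the distribution of the direction of
$M^{(n)}x$ has at least $n$ points in its support.
\end{lemma}

\begin{proof}
In terms of $s=v/u$, the matrix $M$ acts as $s\mapsto t^2/(V-E-s)$. Fix one
value of $t$ and two values of $V$ in their supports. Let $S$ be a finite set of
directions that contains a point $s\neq\infty$. The two maps send $S$ to sets
whose union has more elements than $S$, since two different translates of a
nonempty finite set of real numbers cannot coincide. After the first step the
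set of directions reached contains a finite point, and each further step then
enlarges it.
\end{proof}

In particular there is no finite invariant set of directions. For the two
matrices $M$, $M'$ used in the proof, $M^{-1}M'$ is a nontrivial shear, which
lies in no compact group. Section~\ref{sec:two} therefore applies to every
admissible model.

\subsection{Short-distance behavior of the cumulants $C_n$}\label{sec:linear}

The first cumulant is exactly linear in $L$. Indeed, $\varphi(x_L)$ has a
distribution independent of $L$, and
\begin{equation}\label{eq:sum}
\ln\tilde\nu(L)=-2\sum_{l=1}^L\ln\frac{|M_lx_l|}{|x_l|}
\end{equation}
is a sum of identically distributed terms. This does not extend to all higher
cumulants, as we now show for $t=1$ and $V$ uniform on $[-w,w]$, with any $w>0$
and $|E|<2$.

For some small value of $V$ the matrix $M$ is conjugate to an irrational
rotation. The support of $\mu$ is closed and invariant, so it contains all
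directions. Let $e_1=(1,0)$ and $e_2=(0,1)$, which both have norm $1/\sin k$.
We have $u=\det(x,e_2)=\det(Ax,Ae_2)$ for any unimodular $A$, and
$|\det(x,y)|\le|x||y|\sin k$ with equality for orthogonal vectors. Thus
\begin{equation}\label{eq:sup}
\max_{x_L}\nu(L)=2\,|M^{(L)}e_2|^2/|e_2|^2 .
\end{equation}
Now $Me_2=-e_1$ and $|Me_1|^2/|e_1|^2=1+V(V-E)$. The upper ends of the supports
of $\nu(0)$, $\nu(1)$ and $\nu(2)$ are therefore
\begin{equation}
2,\qquad 2,\qquad 2(1+w^2+w|E|).
\end{equation}

If $C_n(L)=c_nL+d_n$ held at $L=0,1,2$ for all $n$, we would have
$C_n(0)+C_n(2)=2C_n(1)$. The generating functions (\ref{eq:mgf}) exist near
$\xi=0$. So the product of independent copies of $\nu(0)$ and $\nu(2)$ would be
distributed like the product of two independent copies of $\nu(1)$, which the
end points rule out. However accurate it is in practice, the linear law cannot
give an exact reconstruction, even if all cumulants are kept.

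\subsection{Analytical theory for the recovery of $P(\nu)$}\label{sec:theory}

Let $q$ be a positive even integer. The map $(Tf)(x)=\av{f(Mx)}$ preserves the
space of homogeneous polynomials of degree $q$; this is the finite-matrix method
of Refs.~\cite{bouchaud,pendry}. In the basis $f_j=u^{q-j}v^j$, $0\le j\le q$,
Eq.~(\ref{eq:M}) and the binomial theorem give $Tf_j=\sum_iT_{ij}f_i$ with
\begin{equation}\label{eq:T}
T_{ij}=(-1)^i\binom{q-j}{i}\,\tau_{2j-q}\,a_{q-i-j}\quad(i+j\le q),
\qquad T_{ij}=0\quad(i+j>q).
\end{equation}
The entries have both signs, but $T$ is positive with respect to a different
cone. This is what makes the inversion possible.

\begin{lemma}\label{lem:PF}
For every real $E$, the number $\lambda_q=e^{c(q/2)}$ is an algebraically simple
eigenvalue of $T$, larger in modulus than all others. Its right and left
eigenvectors $r$ and $\ell$ can be chosen with $r_0,r_q,\ell_0>0$.
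\end{lemma}

\begin{proof}
The nonnegative polynomials form a closed, convex, pointed cone that is
preserved by $T$. Its interior consists of the polynomials that are positive for
all $x\ne0$. A nonzero $f$ in the cone vanishes on at most $q$ directions, so
$T^{q+1}f(x)=\av{f(M^{(q+1)}x)}>0$ for all $x\ne0$ by Lemma~\ref{lem:dir}.

The Perron--Frobenius theorem for cones \cite{BP} states that such a map has a
simple, strictly dominant eigenvalue $\lambda_q>0$. Its eigenvector $h$ lies in
the interior of the cone, and its left eigenvector $\ell$ is positive on all
nonzero elements of the cone. Hence $r_0=h(e_1)$, $r_q=h(e_2)$ and
$\ell_0=\ell(u^q)$ are positive. Finally, $h(x)$ is comparable to the $q$th
power of the norm of $x$, and $\av{h(M^{(L)}x)}=\lambda_q^Lh(x)$. Comparison
with Eq.~(\ref{eq:gle}) gives $\lambda_q=e^{c(q/2)}$.
\end{proof}

\subsubsection{Slopes at one energy}

\begin{theorem}\label{th:one}
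Fix $E\in(-2,2)$ and the distribution of $t$. Among admissible models in which
$V$ is distributed symmetrically about zero, the slopes $c_1,c_2,\dots$ at the
energy $E$ determine the distribution of $V$. They therefore determine $P(\nu)$
exactly at every distance $L\ge0$.
\end{theorem}

\begin{proof}
Equation~(\ref{eq:ML}) gives $\lambda_q$ for all even $q$. Let $\hat T$ be the
block of $T$ with $i,j\ge1$, and let $\chi$ be the characteristic polynomial of
$T$. As $\lambda_q$ is simple, the adjugate of $\lambda_q-T$ equals
$\chi'(\lambda_q)\,r\ell/(\ell r)$. Its $00$ entry is
\begin{equation}
\det(\lambda_q-\hat T)=\chi'(\lambda_q)\,r_0\ell_0/(\ell r),
\end{equation}
which is nonzero by Lemma~\ref{lem:PF}. We may thus eliminate $r_1,\dots,r_q$
from $Tr=\lambda_qr$ and divide by $r_0$. Since $T_{00}=\tau_{-q}a_q$, the
result is
\begin{equation}\label{eq:rec}
a_q=\frac1{\tau_{-q}}\Big\{\lambda_q-\sum_{i,j=1}^q
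T_{0i}\,\big[(\lambda_q-\hat T)^{-1}\big]_{ij}\,T_{j0}\Big\}.
\end{equation}

By Eq.~(\ref{eq:T}), the right-hand side involves only $\lambda_q$, the known
$\tau_n$, and $a_0,\dots,a_{q-1}$. Suppose that $m_1,\dots,m_{q-2}$ have been
found. Symmetry gives $m_{q-1}=0$, so $a_0,\dots,a_{q-1}$ are known.
Equation~(\ref{eq:rec}) then yields $a_q$, and hence $m_q$. By induction all
moments are determined, and with them the distribution of $V$. This fixes the
distribution of the matrices $M_l$, and $P(\nu)$ follows from
Eq.~(\ref{eq:nu}) and (i).
\end{proof}

For $t=1$ the first step, and at $E=0$ the second step, read
\begin{equation}
m_2=\lambda_2-\frac1{\lambda_2}-E^2\,\frac{\lambda_2-1}{\lambda_2+1},\qquad
m_4=\lambda_4-\frac1{\lambda_4}-\frac{6m_2^2}{\lambda_4-1}.
\end{equation}
These agree with the forward results of Ref.~\cite{zilly}.
Theorem~\ref{th:one} also shows that the offsets $d_n$, which are separate
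inputs in Ref.~\cite{ST}, are fixed by the slopes. The same holds for $P(g)$ at
every length, despite the transient behavior of its cumulants.

\subsubsection{Slopes at several energies}

One energy cannot identify an unrestricted model. The replacement
$(t,V-E)\to(\kappa t,\pm\kappa(V-E))$ with $\kappa>0$ changes the solutions at
energy $E$ at most by a factor $(-1)^l$, and so leaves the slopes unchanged.
A few more energies remove all ambiguities.

\begin{theorem}\label{th:five}
Fix an admissible model. For Lebesgue-almost every
$(E_1,\dots,E_5)\in(-2,2)^5$, no other admissible model has the same slopes at
these five energies. The slopes thus determine the distributions of $V$ and $t$,
and $P(\nu)$ at all distances and energies. If the distribution of $t$ is given,
the same holds with three energies. Any infinite set of energies in $(-2,2)$
also suffices.
\end{theorem}

\begin{proof}
Fix an even $q$, and give the $m_n$ with $n\le q-2$ and the $\tau_n$ with even
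$|n|\le q-2$ their true values. For $q=2$ this is no condition. Then $T$ is a
polynomial in $E$ and in the four numbers
\begin{equation}
\theta=(m_{q-1},m_q,\tau_{-q},\tau_q).
\end{equation}
Let $\rho(E,\theta)$ be its spectral radius and $\theta_0$ the true value of
$\theta$, and put
\begin{equation}
Z_\theta=\{E\in\mathbb R:\rho(E,\theta)=\rho(E,\theta_0)\}.
\end{equation}

We first show that $Z_\theta$ is finite if $\theta\ne\theta_0$ comes from an
admissible model. The set $Z_\theta$ is semialgebraic, so it is finite or
contains an interval. By Lemma~\ref{lem:PF} both spectral radii are real
analytic in $E$, so in the second case they agree for all real $E$. Assume this.
Mark the second model by a prime, and write $\delta m_n=m_n-m_n'$ and
$\delta\tau_n=\tau_n-\tau_n'$.

As $E\to\infty$, the $00$ entry of $E^{-q}T$ is $\tau_{-q}+O(1/E)$, and all
other entries are $O(1/E)$. Hence $\lambda_q/E^q\to\tau_{-q}$, which gives
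$\delta\tau_{-q}=0$. Moreover, with $r_0=\ell_0'=1$, all other components of $r$
and $\ell'$ are $O(1/E)$. Equality of the eigenvalues implies
$\ell'(T-T')r=0$. Only the entries $00$, $01$, $10$ and $0q$ of $T-T'$ can be
nonzero, and Eq.~(\ref{eq:T}) turns this identity into
\begin{equation}
\tau_{-q}\,(\delta m_q-qE\,\delta m_{q-1})
+(\tau_{2-q}\,r_1-q\,\tau_{-q}\,\ell'_1)\,\delta m_{q-1}
+r_q\,\delta\tau_q=0 .
\end{equation}
The term of order $E$ gives $\delta m_{q-1}=0$. The limit $E\to\infty$ then
gives $\delta m_q=0$. Finally $\delta\tau_q=0$, because $r_q>0$. Thus
$\theta=\theta_0$, a contradiction. Induction on $q$ now proves the statement on
infinite sets of energies.

To reduce their number to five we count dimensions, as in Sontag's work on
parameter identification \cite{sontag}. The set
\begin{equation}
\{(\theta,E_1,\dots,E_5):Z_\theta\text{ is finite and contains all }E_i\}
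\end{equation}
is semialgebraic, by the Tarski--Seidenberg theorem. It has finite fibers over a
subset of $\mathbb R^4$, so its dimension is at most four. Its projection onto
the energies then also has dimension at most four \cite{BCR}, and is a null set
$\mathcal N_q\subset\mathbb R^5$.

Choose the energies outside $\bigcup_q\mathcal N_q$. An admissible model with
the same slopes has the same $\lambda_q(E_i)$ for all even $q$. If it agrees
with the true model below order $q$, it must then have $\theta=\theta_0$ at
order $q$. By induction the two models coincide. If the distribution of $t$ is
given, $\theta$ has only two free components, and three energies suffice.
\end{proof}

\subsubsection{Convergence with a finite number of parameters}

Return to the setting of Theorem~\ref{th:one}, and suppose that $|V|\le w$. The
$N$ growth rates $c(1),\dots,c(N)$ give the moments up to order $2N+1$ through
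Eq.~(\ref{eq:rec}), with no analytic continuation. Gauss quadrature constructs
from these moments a distribution $p_N$ on at most $N+1$ points of $[-w,w]$ that
has the same moments up to this order. Let $\av{\cdots}_N$ denote averages in
the model with onsite distribution $p_N$. This model is admissible, as its
variance is $m_2>0$.

\begin{theorem}\label{th:rate}
There are constants $K,\beta>0$, depending only on the true model and on $E$,
such that
\begin{equation}
\big|\av{f(\ln\nu(L))}-\av{f(\ln\nu(L))}_N\big|\le K(1+L)\,N^{-\beta}
\end{equation}
for all $N\ge1$, all $L\ge0$, and all $f$ with $|f|\le1$ and Lipschitz constant
at most one.
\end{theorem}

\begin{proof}
Below, $K$ denotes various constants independent of $N$ and $L$. By Jackson's
theorem, a function on $[-w,w]$ with Lipschitz constant one lies within $K/N$ of
a polynomial of degree $2N+1$. Its averages in the two onsite distributions thus
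differ by at most $K/N$. By Kantorovich duality we can couple $V$ with a
variable $V'$ of distribution $p_N$ so that $\av{|V-V'|}\le K/N$. (This use of
matching moments is familiar in statistics \cite{KV}.) Couple the two wires
independently at each site, with the same hopping elements.

The sequence $D_l=\dist(x_l,x_l')$ is stationary by (i). The matrices and their
inverses are bounded, and are Lipschitz functions of $V$. Hence
\begin{equation}
D_0\le\dist(M^{(n_0)}x_{n_0},M^{(n_0)}x'_{n_0})+K\sum_{l=1}^{n_0}|V_l-V_l'| .
\end{equation}
The directions of $x_{n_0}$ and $x'_{n_0}$ are independent of $M^{(n_0)}$.
Raising this bound to the power $\alpha\le1$ and using Eq.~(\ref{eq:contract}),
we find $\av{D_0^\alpha}\le\frac12\av{D_0^\alpha}+KN^{-\alpha}$. Thus
$\av{D_l}\le\av{D_l^\alpha}\le KN^{-\alpha}$. Each term in Eq.~(\ref{eq:sum}) is
a Lipschitz function of $V_l$ and of the direction of $x_l$, so
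\begin{equation}\label{eq:env}
\av{|\ln\tilde\nu(L)-\ln\tilde\nu'(L)|}\le KLN^{-\alpha}.
\end{equation}

It remains to treat the nodes of the wavefunction. Put
$\beta=\min(\alpha/2,\eta)$, $\varphi=\varphi(x_L)$ and
$\varphi'=\varphi(x_L')$. We use the elementary bound
$\min(1,|\ln y^2|)\le4|y-1|^\beta$ with $y=\sqrt{\varphi'/\varphi}$, and the
fact that $\sqrt\varphi$ is a Lipschitz function of the direction. By the
Cauchy--Schwarz inequality, Jensen's inequality and (ii),
\begin{equation}\label{eq:node}
\av{\min(1,|\ln\varphi-\ln\varphi'|)}\le K\av{D_L^\beta\varphi^{-\beta/2}}
\le K\av{D_L^{2\beta}}^{1/2}\av{\varphi^{-\beta}}^{1/2}\le KN^{-\beta}.
\end{equation}
As $\ln\nu=\ln\tilde\nu+\ln\varphi$, Eqs.~(\ref{eq:env}) and (\ref{eq:node})
prove the claim.
\end{proof}

\subsection{Independence of the parameters}\label{sec:indep}

We finally show that the infinite sequence of slopes cannot be replaced by a
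finite one. Let $t=1$ and $E\in(-2,2)$, and let $p_0$ be the box distribution on
$[-w,w]$, with $w>0$ as small as we like. We add impurities of strengths
$\pm b_1,\dots,\pm b_{N+1}$ with concentrations $\varepsilon_i\ge0$,
$\sum_i\varepsilon_i\le1$:
\begin{equation}
p_\varepsilon=\Big(1-\sum_i\varepsilon_i\Big)p_0
+\sum_i\frac{\varepsilon_i}2\,(\delta_{b_i}+\delta_{-b_i}).
\end{equation}
These distributions are bounded and symmetric. For fixed $b_i$ they tend to
$p_0$ as $\varepsilon\to0$, both in total variation and in every moment.

The operator $\mathcal T_\xi$ is affine in $\varepsilon$, and (iii) holds at
every point of the simplex of concentrations. By analytic perturbation theory
\cite{kato}, $c(\xi)$ and $\Pi_\xi$ therefore depend analytically on
$\varepsilon$, up to and including the boundary (compare
Refs.~\cite{peres,chalhoub}). In particular this holds for the slopes, and for
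the stationary distribution $\mu_\varepsilon$ as a functional on Lipschitz
functions.

\begin{theorem}\label{th:indep}
For every $N$ the $b_i$ can be chosen so that the map
$\varepsilon\mapsto(c_1,\dots,c_N)$ has rank $N$ on a dense open subset of the
simplex. Thus the first $N$ slopes can be varied independently, arbitrarily
close to $p_0$.
\end{theorem}

\begin{proof}
Take $b_i=ib$ with $b$ large, and consider the face $\sum_i\varepsilon_i=1$.
There the interval $|s|\le1$ of directions $s=v/u$ is invariant, and on it $|x|$
is comparable to $|u|$. For small real $\xi$, the number $e^{c(\xi)}$ is
therefore the growth factor of the iterates of
\begin{equation}
(\mathcal S_\xi f)(s)=\Big\langle|V-E-s|^{2\xi}\,
f\Big(\frac1{V-E-s}\Big)\Big\rangle
\end{equation}
applied to $f=1$. As $b\to\infty$, the operator $b^{-2\xi}\mathcal S_\xi$
converges in norm on the Lipschitz functions on $[-1,1]$ to the rank-one
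operator $f\mapsto f(0)\sum_i\varepsilon_ii^{2\xi}$. The convergence is uniform
for complex $\xi$ near $0$ and complex $\varepsilon$ near a given interior point
of the face. Consequently
\begin{equation}
c(\xi)-2\xi\ln b\ \longrightarrow\ \ln\sum_i\varepsilon_i\,i^{2\xi},
\end{equation}
together with all derivatives with respect to $\xi$ and $\varepsilon$.

The limit generates the cumulants of a variable that takes the $N+1$ distinct
values $2\ln i$ with probabilities $\varepsilon_i$. These probabilities are in
affine bijection with the first $N$ moments, by the Vandermonde determinant, and
the moments are related to the first $N$ cumulants by a polynomial
diffeomorphism. So for large $b$, the Jacobian of $(c_1,\dots,c_N)$ along $N$
fixed directions tangent to the face is nonzero at one point. Being analytic, it
is nonzero on a dense open subset of the simplex.
\end{proof}

In particular, all the ratios $c_n/c_1$ with $2\le n\le N$ are independent.
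Reference~\cite{ST} found, at sufficiently strong disorder, that $c_3/c_1$ and
$c_4/c_1$ are not fixed by $c_2/c_1$. The next result shows that the lack of a
finite description is already visible in $P(\nu)$ at one short distance.

\begin{theorem}\label{th:finite}
Fix $L\ge2$ and $N\ge1$. The $b_i$ can be chosen with the following property.
For any $N$ real parameters that depend continuously on $\varepsilon$ near $0$,
there are two arbitrarily small vectors $\varepsilon$ that give the same
parameters but different distributions of $\nu(L)$. This applies in particular
to any $N$ of the slopes $c_n$ and offsets $d_n$.
\end{theorem}

\begin{proof}
Let $R_0$ be the maximum of $\nu(L)$ over the direction of $x_L$ and over
$V_1,\dots,V_L\in[-w,w]$. Let $R(b)$ be the corresponding maximum when exactly
one of these potentials is replaced by $\pm b$. Both are finite. The first
component of $M_2\cdots M_Le_2$ is a nonzero polynomial in the potentials, so
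Eq.~(\ref{eq:sup}) with $V_1=b$ shows that $R(b)\to\infty$ as $b\to\infty$.
Choose the $b_i$ so that $R_i=R(b_i)$ satisfy $R_0<R_1<\dots<R_{N+1}$, and put
\begin{equation}
F_i(\varepsilon)=\big\langle\max(\nu(L)-R_{i-1},0)\big\rangle_\varepsilon
=\int G_i(x;\varepsilon)\,\mu_\varepsilon(dx),\qquad 1\le i\le N+1 .
\end{equation}
Here $G_i$ is the average over $V_1,\dots,V_L$ at fixed $x_L=x$. It is a
polynomial in $\varepsilon$ whose coefficients are Lipschitz in $x$, so $F_i$ is
analytic near $0$.

Since $G_i(x;0)=0$, the variation of $\mu_\varepsilon$ does not contribute to
$\partial F_i/\partial\varepsilon_j$ at $\varepsilon=0$. This derivative is the
sum over $l=1,\dots,L$ of the averages of $\max(\nu(L)-R_{i-1},0)$ with
$V_l=\pm b_j$ and all other potentials drawn from $p_0$. It vanishes for $j<i$.
It is positive for $j=i$, because $\mu_0$ is supported on all directions and
$p_0$ on all of $[-w,w]$. The Jacobian is thus triangular and invertible, and
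different small $\varepsilon$ give different distributions of $\nu(L)$. On the
other hand, by invariance of domain, no continuous map from an open subset of
$\mathbb R^{N+1}$ to $\mathbb R^N$ is injective. This proves the first
statement.

The slopes are analytic in $\varepsilon$. By Eq.~(\ref{eq:mgf}) and Cauchy's
formula, the offsets are continuous once (ii) holds uniformly for small
$\varepsilon$, which we now check. Two consecutive steps with potentials from
$p_0$ map any direction to a random direction of uniformly bounded density. If
$|s|\le w+3$, this happens in the first step and is preserved by the second.
Otherwise the first step gives $|s|\le1$, and it happens in the second.

Let $j$ be the first index for which $V_{2j-1}$ and $V_{2j}$ are both drawn from
the component $p_0$. For $\sum_i\varepsilon_i\le1/2$, the value $j$ has
probability at most $(3/4)^{j-1}$. All steps are uniformly bi-Lipschitz, so for
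any arc $I$ of directions
\begin{equation}
\mu_\varepsilon(I)\le\sum_{j\ge1}(3/4)^{j-1}\min(1,K^j|I|)\le K'|I|^\zeta ,
\end{equation}
where $\zeta>0$ is so small that $K^\zeta<4/3$. As $\varphi$ has a single,
quadratic zero, $\int\varphi^{-\eta}d\mu_\varepsilon$ is uniformly bounded for
$\eta<\zeta/2$.
\end{proof}

\section{Conclusions}\label{sec:four}

The connection between long-distance and short-distance statistics that was
observed in Ref.~\cite{ST} has an exact form. The slopes of the cumulants encode
the entire disorder distribution, and thereby $P(\nu)$ at every distance. For
symmetric onsite disorder with known hopping statistics, the recovery is
accomplished at one energy by Eqs.~(\ref{eq:ML}) and (\ref{eq:rec}). Finitely
many long-distance parameters give a convergent approximation, but they cannot
give the exact answer for all disorder distributions.

Our results assume exact data. The analytic continuation (\ref{eq:ML}) is
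sensitive to errors, and high moments of the resistance are dominated by rare
samples. We have not estimated the number of samples that a practical
reconstruction would need, nor the dependence of $K$ and $\beta$ in
Theorem~\ref{th:rate} on the disorder strength.

It also remains open whether, for $t=1$ and an asymmetric potential, the slopes
at a single energy fix the distribution of $V-E$ up to its sign. The integer
values of $c(\xi)$ supply only one equation for every two moments, so an answer
will presumably have to use the non-integer values as well.

\end{document}
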